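\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sumd}{\sideset{}{^{\neq}}\sum}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\esssup}{ess\,sup}
\DeclareMathOperator{\essinf}{ess\,inf}

\begin{document}

\title{Identifying positional error in spatial data without side information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The coordinates in spatial data are often perturbed, by accident or to protect respondents, and existing corrections take the distribution of the perturbation to be known or parametric. We show that the perturbed data alone identify this distribution nonparametrically, up to translation. In the standard model of a stationary Gaussian field observed with noise, the covariance function, the noise distribution and the positional error distribution are all identified, with no restriction on either distribution and under a broad class of unknown sampling designs. Under Poisson sampling and exponential decay conditions, triples of neighboring sites give closed-form estimators of the error's cumulants that converge at the root-$n$ rate up to logarithms. A second argument replaces Gaussianity and additivity by a support condition on the latent field. It covers binary and count outcomes with an unknown link, as well as preferential sampling.
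\end{abstract}

\section{Introduction}

Much of the georeferenced data used in economics and epidemiology comes with inexact coordinates. Addresses are geocoded with error, and surveys such as the Demographic and Health Surveys displace their sites at random before release \citep{armstrong,burgert}. Positional error flattens the estimated spatial correlation, inflates the apparent noise and distorts prediction. Correcting these effects requires the distribution of the error. This distribution is rarely known for accidental errors and is not always disclosed for deliberate ones.

This paper settles whether it can be learned from the perturbed data themselves. It can, without validation data, repeated reports of a location or any parametric assumption on the error. The error may be asymmetric, heavy-tailed or singular, and its characteristic function may vanish. Each site is observed once, and the density of sites does not grow with the sample.

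Earlier work points toward the opposite answer. \citet{gabrosek} and \citet{cressie} adjust kriging for a specified error distribution, \citet{fanshawe} derive the corresponding likelihood, and \citet{karra} correct exposure effects for a known mask. \citet{cervone} note that the covariance of the data cannot separate the parameters even of a squared exponential model with normal errors, and \citet{fronterre} take the error variance as known on grounds of identifiability. Methods that do learn about the error are parametric or use outside information. \citet{giorgi} infer missing locations from sites whose locations are exact. \citet{collins} estimate the parameters of a displacement model for a point pattern. \citet{sharfer} estimate the variance of a small timing jitter from a known signal spectrum or from the bispectrum of a skewed signal.\footnote{Results on errors-in-variables regression without side information \citep{schennachhu,gassiat} start from the joint law of a regressor and an outcome under one fixed regression function, with additive noise. Here that law would require infinitely many sites in a bounded region. \citet{conley} study standard errors that are robust to positional error, which does not involve recovering its distribution.}

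The obstacle is that second moments carry no usable information. Positional error smooths the covariance function, and the result is again a covariance function, so an error-free model always fits equally well. The usual remedy, repeated measurement, seems unavailable because each location is reported only once.

We obtain repeated measurements from a site's neighbors. When a site is displaced, its true separations from all other sites change by the same vector. This common shift leaves a trace in the higher-order dependence of the outcomes. For Gaussian fields we isolate that trace exactly and reduce the problem to one of the type solved by \citet{kotlarski}. Treating neighbors as repeated measurements, with their joint law indexed by their separation, is a technique of \citet{starck}, who apply it to a mismeasured covariate at exactly known locations. The fact that displacing a Gaussian field creates a fourth cumulant is familiar from gravitational lensing \citep{bernardeau}, where the displacement is a smooth field.

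Outside the Gaussian model we use a different argument. Large groups of neighbors reveal the law of the latent surface after it has been blurred by the error distribution. The range of each linear functional of the blurred surface is then an $L^1$ norm, and these norms determine the blur by a theorem of \citet{kanter}. Support restrictions have been used in a related way for finite-dimensional source separation \citep{cruces}.

Section 2 presents the models and the identification results, Section 3 constructs estimators, Section 4 gives their large-sample properties and Section 5 concludes. Proofs are in Appendix \ref{app}.

\section{Setup and Identification}

An outcome $Y_i$ is measured at a true location $T_i\in\R^d$, and the location is reported as
\begin{equation}
S_i=T_i+U_i .
\end{equation}
The data form the marked point process $\{(S_i,Y_i)\}$.

\begin{assumption}[Independent displacements]\label{aU}
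The $U_i$ are i.i.d.\ with an unknown law $F$. They are independent of the true locations, the outcomes and any latent field that generates them.
\end{assumption}

We write $\phi(\xi)=E[e^{\mathrm{i}\xi\cdot U}]$ and let $U,U_0,U_1,\dots$ also denote independent draws from $F$. The symbol $\sum^{\neq}$ is a sum over tuples of distinct indices, and primes mark the components of an alternative model.

A quantity is \emph{identified} if it is the same in any two models that satisfy the stated assumptions and give the data the same law. For ergodic data, one realization on an expanding region determines this law. A quantity is identified \emph{from $m$ sites} if it is already determined by the moments
\begin{equation}\label{moments}
E\sumd g(S_{i_1},Y_{i_1},\dots,S_{i_k},Y_{i_k}),\qquad k\le m,\quad g\geq 0 .
\end{equation}
Our models are stationary, so adding a constant to every $U_i$ does not change the law of the data. The most one can identify is therefore $F$ \emph{up to translation}. A centering convention, such as zero mean, removes this ambiguity.

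We start with the usual geostatistical model.

\begin{assumption}[Gaussian field]\label{aG}
$Y_i=Z(T_i)+\varepsilon_i$, where $Z$ is a measurable, centered, stationary Gaussian field. Its covariance function $C$ is continuous, with $C(0)>0$ and $C(h)\to0$ as $|h|\to\infty$. The $\varepsilon_i$ are i.i.d., and $Z$, $(\varepsilon_i)$ and $(T_i)$ are independent.
\end{assumption}

The law of $\varepsilon$ is arbitrary and absorbs the mean. We do not assume that $C$ is isotropic, monotone or differentiable.

To describe the design, let $Q=[0,1)^d$ and define the measure of true separations
\[
\Gamma_m(A)=E\sumd \one\{T_{i_0}\in Q\}\,\one\{(T_{i_0}-T_{i_1},\dots,T_{i_0}-T_{i_m})\in A\}.
\]

\begin{assumption}[Design]\label{aD}
The $T_i$ form a stationary point process whose counts on bounded sets have finite moments of all orders. For every $m\geq1$, $\Gamma_m$ gives positive mass to every nonempty open subset of $(\R^d)^m$.
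\end{assumption}

The law of the design need not be known. The assumption allows Poisson sampling, clustering as in log-Gaussian Cox processes, and repulsion as in determinantal processes. It excludes a minimum distance between sites.

\begin{theorem}[Identification in the Gaussian model]\label{tG}
Under Assumptions \ref{aU}--\ref{aD}:
\begin{enumerate}
\item[(i)] $C$ and the law of $\varepsilon$ are identified from two sites.
\item[(ii)] For every $m\geq1$, the law of $(U_0-U_1,\dots,U_0-U_m)$ is identified from $m+1$ sites. The moments of $m+1$ sites depend on $F$ only through this law.
\item[(iii)] $F$ is identified up to translation. Three sites suffice if the zero set of $\phi$ has empty interior.
\end{enumerate}
\end{theorem}

Part (ii) describes exactly what groups of each size reveal. Pairs reveal $|\phi|$. This determines the variance of a normal error, but does not distinguish $U$ from $-U$. If $U$ has an exponential moment, as every bounded mask does, then $\phi$ is real analytic. Its zero set is then Lebesgue null, and triples are enough.

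Under a homogeneous Poisson design the reported sites are again Poisson, and the $U_i$ are independent of them. The classical and Berkson formulations of the error then coincide. It follows that Theorem \ref{tG} also holds in the Berkson formulation, where the \emph{reported} sites satisfy Assumption \ref{aD} and are independent of the errors. Indeed, the characteristic function of the outcomes given the reported sites is continuous in those sites. It is identified on a dense set of configurations, hence on all of them, and it determines the moments (\ref{moments}) that a Poisson design would produce.

A regular grid has no close pairs, but oversampling can take their place. For $d=1$ this is the timing jitter model of \citet{balakrishnan}.

\begin{theorem}[Identification on a grid]\label{tgrid}
Suppose that $Y_s=Z(s-U_s)+\varepsilon_s$ is observed for $s\in\mathbb{Z}^d$, with $Z$ and $(\varepsilon_s)$ as in Assumption \ref{aG} and with i.i.d.\ $U_s\sim F$ independent of both. Suppose that $Z$ has an unknown spectral density that vanishes outside a compact subset of $(-\pi,\pi)^d$ and is positive near the origin. Then $F$ is identified up to translation. If the zero set of $\phi$ is Lebesgue null, then $C$ and the law of $\varepsilon$ are identified too.
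\end{theorem}

Survey outcomes are often binary or counts, and sites may be denser where outcomes are higher. Our second model allows both features and drops Gaussianity.

\begin{assumption}[General outcomes]\label{aC}
There is a measurable stationary random field $(\Lambda(t),K_t)_{t\in\R^d}$, where $0\le\Lambda(t)\le\bar\Lambda$ for a constant $\bar\Lambda$ and $K_t$ is a probability law on the outcome space. Given this field, $\{(T_i,Y_i)\}$ is a Poisson process with intensity $\Lambda(t)\,dt\,K_t(dy)$. For each measurable function $\chi$ with values in $[0,1]$, the surface
\[
W_\chi(t)=\Lambda(t)\int\chi(y)\,K_t(dy)
\]
is continuous in mean square.
\end{assumption}

For a binary outcome and $\chi(y)=y$, the surface $W_\chi$ is the density of sites times the local prevalence. The dependence between $\Lambda$ and $K$ is unrestricted, so sampling may be preferential in the sense of \citet{diggle}, although we require a bounded intensity.

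Some further restriction is unavoidable: blurring the intensity with $F$ and setting $U=0$ produces the same data. We require that the surface be able to pass quickly between its extreme values.

\begin{assumption}[Saturation]\label{aS}
For a known $\chi$, let $W=W_\chi$, and let $a$ and $b$ be the unknown essential infimum and supremum of $W(0)$. Then $a<b$, and for all disjoint bounded Borel sets $A_-,A_+$ and all $\delta>0$,
\[
P\Big(\int_{A_-}(W(t)-a)\,dt+\int_{A_+}(b-W(t))\,dt<\delta\Big)>0 .
\]
\end{assumption}

These probabilities may be arbitrarily small, and the paths of $W$ may be smooth.

\begin{theorem}[Identification with general outcomes]\label{tC}
Under Assumptions \ref{aU}, \ref{aC} and \ref{aS}:
\begin{enumerate}
\item[(i)] $F$ is identified up to translation.
\item[(ii)] If, in addition, the spectral measure of every $W_\chi$ gives no mass to the zero set of $\phi$, then the joint law of any finite collection $W_{\chi_1}(t_1),\dots,W_{\chi_k}(t_k)$ is identified.
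\end{enumerate}
\end{theorem}

Latent Gaussian models with unknown links meet both conditions.

\begin{lemma}[Latent Gaussian models]\label{llat}
In Assumption \ref{aC}, let $(\Lambda(t),K_t)$ be a fixed measurable function of $Z(t)$, where $Z$ is a measurable, centered, stationary Gaussian field with unit variance and a spectral density. Write $W_\chi(t)=q_\chi(Z(t))$. Then Assumption \ref{aS} holds for every $\chi$ such that $q_\chi$ is continuous and not constant. The condition of Theorem \ref{tC}(ii) holds whenever the zero set of $\phi$ is Lebesgue null.
\end{lemma}

For example, let $\Lambda$ be constant and let $Y_i$ be binary with success probability $G(Z(T_i))$, where $G$ is continuous, strictly increasing and unknown. Then $F$ is identified up to translation. If the zero set of $\phi$ is null, the law of the field $G(Z(\cdot))$ is identified as well. Its marginal law determines $G$, and applying $G^{-1}$ then determines the covariance of $Z$.

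\section{Estimator and Implementation}

Consider first the Gaussian model with a homogeneous Poisson design. Let $\mu$ and $\sigma^2$ be the mean and variance of $Y$, and put $\bar C(x)=E[C(x+U)]$. Take a site $0$ and two neighbors at reported separations $\Delta_j=S_0-S_j$. Their true separations are $\Delta_j-U_0+U_j$. Centered jointly normal variables satisfy $\Cov(Z_0^2,Z_1Z_2)=2\Cov(Z_0,Z_1)\Cov(Z_0,Z_2)$, so that
\begin{equation}\label{triple}
E\big[\{(Y_0-\mu)^2-\sigma^2\}(Y_1-\mu)(Y_2-\mu)\,\big|\,S_0,S_1,S_2\big]=2B(\Delta_1,\Delta_2),
\end{equation}
where
\[
B(\Delta_1,\Delta_2)=\int\bar C(\Delta_1-u)\,\bar C(\Delta_2-u)\,F(du).
\]
Up to scale, $B$ has the form of the joint density of two independent measurements of $U_0$, although the error ``density'' $\bar C$ may take negative values.

Suppose that $\int C>0$ and that $C$ and $F$ have light tails, as in Assumption \ref{aT} below. The Fourier transform of $B$ is $\phi(\xi_1+\xi_2)$ times a function of $\xi_1$ and a function of $\xi_2$. The last two factors drop out of any mixed derivative of its logarithm. Hence, for nonzero multi-indices $\alpha$ and $\beta$, the cumulant $\kappa_{\alpha+\beta}$ of $U$ equals the joint cumulant of order $(\alpha,\beta)$ computed by the usual polynomial formula from the moments of $B/\iint B$. The marginals of $B$ are even, so in particular
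\begin{equation}\label{var}
\Var(U)=\frac{\iint\Delta_1\Delta_2^{\top}B(\Delta_1,\Delta_2)\,d\Delta_1\,d\Delta_2}{\iint B(\Delta_1,\Delta_2)\,d\Delta_1\,d\Delta_2}.
\end{equation}

Let $D_n=[0,L)^d$, with $L$ an integer and $n=L^d$, so that the expected sample size is proportional to $n$. We use the data within a distance $R$ of $D_n$. Let $\hat\mu$ and $\hat\sigma^2$ be the sample mean and variance of the outcomes reported in $D_n$, and put $\hat Y_i=Y_i-\hat\mu$ and $\Delta_{ij}=S_i-S_j$. Define
\begin{equation}\label{Mhat}
\hat M_{\alpha\beta}=\frac1n\sumd_{i,j,l}\one\{S_i\in D_n,\ |\Delta_{ij}|\le R,\ |\Delta_{il}|\le R\}\,(\hat Y_i^2-\hat\sigma^2)\,\hat Y_j\hat Y_l\,\Delta_{ij}^{\alpha}\Delta_{il}^{\beta}.
\end{equation}
The estimator $\hat\kappa_{\alpha,\beta}$ inserts the ratios $\hat M_{\cdot\cdot}/\hat M_{00}$ into the cumulant formula. It requires no optimization and no estimate of $C$. For each $i$, the sum over $j\neq l$ is a product of two single sums minus a diagonal term. The cost is therefore proportional to the number of pairs within distance $R$.

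For general outcomes we estimate $F$ by minimum distance. For $\nu\in L^1(\R^d)$ put
\begin{equation}\label{Xdef}
(A_F\nu)(t)=\int\nu(t+u)\,F(du),\qquad X_\chi(\nu)=\int (A_F\nu)(t)\,W_\chi(t)\,dt .
\end{equation}
Take $\chi$ from Assumption \ref{aS}. The proof of Theorem \ref{tC} shows that the moments of $X_\chi(\nu)$ are observable. It also shows that, when $\int\nu=0$,
\begin{equation}\label{supnorm}
\esssup|X_\chi(\nu)|=w\,\|A_F\nu\|_1,\qquad w=(b-a)/2 .
\end{equation}
Let $\nu_1,\nu_2,\dots$ be continuous, compactly supported functions that form a dense subset of $\{\nu\in L^1:\int\nu=0\}$. For an even integer $k$, we estimate the left side of (\ref{supnorm}) by
\begin{equation}\label{hhat}
\hat h_j=\Big|\frac1n\int_{D_n}\sumd\prod_{l=1}^k\nu_j(S_{i_l}-x)\,\chi(Y_{i_l})\,dx\Big|^{1/k}.
\end{equation}
We take $R$ large enough to cover the supports of $\nu_1,\dots,\nu_J$, and let $(\hat w,\hat F)$ minimize
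\begin{equation}\label{crit}
\Psi_n(w',F')=\sum_{j=1}^{J}2^{-j}\min\big\{1,\ \big|\hat h_j-w'\|A_{F'}\nu_j\|_1\big|\big\}
\end{equation}
over $w'\in[0,\bar\Lambda]$ and $F'\in\mathcal F_r$. Here $\mathcal F_r$ is the set of mean-zero laws on the closed ball of radius $r$ about the origin.

\section{Inference}

We let the region grow while the density of sites stays fixed. The closed-form estimator uses the following conditions.

\begin{assumption}[Sampling and tails]\label{aT}
The $T_i$ form a homogeneous Poisson process with intensity $\lambda>0$. Moreover $E[\varepsilon^4]<\infty$, $\int C>0$, and for some $\eta>0$ we have $C(h)=O(e^{-\eta|h|})$ and $E[e^{\eta|U|}]<\infty$.
\end{assumption}

The conditions on $C$ hold for the Mat\'ern, squared exponential and spherical families. The estimator does not use knowledge of the family.

\begin{theorem}[Rate and limiting distribution]\label{trate}
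Let Assumptions \ref{aU}, \ref{aG} and \ref{aT} hold. Let $\alpha,\beta\neq0$ and $p=|\alpha|+|\beta|$.
\begin{enumerate}
\item[(i)] If $R/\log n\to\infty$ and $R^{2d+p}=o(n^{1/2})$, then
\[
\hat\kappa_{\alpha,\beta}-\kappa_{\alpha+\beta}=O_p(R^{2d+p}\,n^{-1/2}).
\]
\item[(ii)] Suppose that $C(h)=0$ for $|h|>r_C$ and that the support of $F$ has diameter at most $r_F$. If $R\geq r_C+r_F$ is fixed, then $n^{1/2}(\hat\kappa_{\alpha,\beta}-\kappa_{\alpha+\beta})$ converges to a centered normal law, jointly over finitely many $(\alpha,\beta)$.
\end{enumerate}
\end{theorem}

The choice $R=(\log n)^2$ thus gives the parametric rate up to logarithms, without knowledge of $\eta$. The minimum distance estimator uses a bounded mask and weak dependence.

\begin{assumption}[Bounded mask and mixing]\label{aM}
The constants $\bar\Lambda$ and $r$ are known, and $F\in\mathcal F_r$. For each $\ell>0$ there is an $\eta>0$ such that the strong mixing coefficient between the data in the balls of radius $\ell$ about $0$ and about $h$ is $O(|h|^{-\eta})$.
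\end{assumption}

\begin{theorem}[Consistency with general outcomes]\label{tcons}
Let Assumptions \ref{aU}, \ref{aC}, \ref{aS} and \ref{aM} hold. If $J\to\infty$, and $k\to\infty$ through even integers with $k\le\sqrt{\log n}$, then $\hat F\to F$ weakly, in probability.
\end{theorem}

This estimator learns from rare configurations of the latent field, and we claim no rate for it.

\section{Conclusion}

The distribution of positional error need not be supplied from outside the data. Second moments cannot detect it, but the joint law of neighboring outcomes identifies it, both for Gaussian fields and for general outcomes under a support condition. In the Gaussian model with Poisson sampling, its covariance matrix is the ratio (\ref{var}) of two integrated fourth moments. For data custodians, the results mean that withholding the distribution of a mask does not keep that distribution secret in large samples.

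Our arguments use the independence of the errors across sites, and the result for general outcomes uses a bounded sampling intensity. Relaxing these conditions and finding optimal rates for $F$ are left open.

\appendix

\section{Proofs}\label{app}

Two standard facts are used repeatedly. First, a Poisson process $\{x_i\}$ with intensity measure $\vartheta$ satisfies
\begin{equation}\label{mecke}
E\sumd f(x_{i_1},\dots,x_{i_k})=\int f\,d\vartheta^{\otimes k},
\end{equation}
and it remains Poisson under independent marking and displacement \citep[Chapters 4 and 5]{last}.

Second, let $\rho=\phi'/\phi$ be a ratio of characteristic functions. Near the origin,
\begin{equation}\label{cauchy}
\rho(\xi_1+\xi_2)=\rho(\xi_1)\rho(\xi_2)\quad\text{implies}\quad\rho(\xi)=e^{\mathrm{i}c\cdot\xi}\ \text{ for some }c\in\R^d .
\end{equation}
Indeed, the principal logarithm of $\rho$ is continuous and additive there, hence linear, and $\rho(-\xi)=\overline{\rho(\xi)}$ makes it imaginary. We write $\mathbb B_\delta$ for the open ball of radius $\delta$ about the origin.

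\begin{proof}[Proof of Theorem \ref{tG}]
\emph{Step 1: the covariances between a site and its neighbors.}
The one-site moments identify
\[
\phi_Y(v)=E[e^{\mathrm{i}vY}]=e^{-v^2C(0)/2}\,E[e^{\mathrm{i}v\varepsilon}].
\]
Fix $m$ and a bounded, compactly supported, measurable $g\geq0$ on $(\R^d)^m$. For a tuple $(i_0,\dots,i_m)$ write $\Delta_j=S_{i_0}-S_{i_j}$ and $C_{jl}=C(T_{i_j}-T_{i_l})$.

The expected number of such tuples reported in a bounded set $A$ is finite. Given the $m+1$ displacements, the true sites must lie in $m+1$ translates of $A$. By H\"older's inequality and stationarity, the expected number is at most the $(m+1)$th moment of the true count in $A$.

Conditioning on all locations gives, for $v\in\R^{m+1}$,
\[
E\sumd\one\{S_{i_0}\in Q\}\,g(\Delta)\exp\Big(\mathrm{i}\sum_{j=0}^m v_jY_{i_j}\Big)=H(v)\prod_{j=0}^m\phi_Y(v_j),
\]
where
\[
H(v)=E\sumd\one\{S_{i_0}\in Q\}\,g(\Delta)\exp\Big(-\sum_{0\le j<l\le m}v_jv_lC_{jl}\Big).
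\]
Since $\phi_Y\neq0$ near zero, $H$ is identified near the origin. Since $|C|\le C(0)$, $H$ is entire, so it is identified everywhere.

Now set $v_0=-\tau$ and $v_j=z_j/\tau$ for $j\geq1$, and let $\tau\to\infty$. The terms that link two neighbors are $O(\tau^{-2})$, so $H$ converges to
\[
E\sumd\one\{S_{i_0}\in Q\}\,g(\Delta)\exp\Big(\sum_{j=1}^m z_jC_{0j}\Big).
\]
By uniqueness of Laplace transforms, the measure
\[
\Pi_m(A)=E\sumd\one\{S_{i_0}\in Q\}\,\one\{(\Delta_j,C_{0j})_{j=1}^m\in A\}
\]
is identified from $m+1$ sites. The displacements at distinct sites are independent draws from $F$, and by stationarity $\Gamma_m$ is unchanged when $Q$ is translated. Therefore
\begin{equation}\label{Pi}
\Pi_m(A)=\int P\big\{(t_j+U_0-U_j,\ C(t_j))_{j=1}^m\in A\big\}\,\Gamma_m(dt).
\end{equation}

\emph{Step 2: the differences of the errors.}
As $\Gamma_1$ has full support, $C(0)$ is the essential supremum of the second coordinate under $\Pi_1$, so it is identified. For $0<\delta<C(0)$, the set $O_\delta=\{t:C(t)>C(0)-\delta\}$ is open, bounded and nonempty. Thus $0<\Gamma_m(O_\delta^m)<\infty$.

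If $C(t)=C(0)$ for some $t\neq0$, then $C$ has period $t$, which contradicts its decay. By continuity and compactness it follows that $\sup_{t\in O_\delta}|t|\to0$ as $\delta\to0$.

Restrict $\Pi_m$ to the set where all $m$ covariances exceed $C(0)-\delta$, and normalize it. By (\ref{Pi}), its marginal in $\Delta$ is the law of $(t_j+U_0-U_j)_j$ for a random $t\in O_\delta^m$. As $\delta\to0$, this converges weakly to the law of $(U_0-U_j)_{j=1}^m$, which is therefore identified.

Conversely, in (\ref{moments}) we may condition on the displacements of the tuple and then, by stationarity, subtract the first displacement from every location. The result involves only differences of displacements. This proves (ii).

\emph{Step 3: the covariance and the noise.}
Let $I\subset\R$ be a Borel set bounded away from zero. The measure $\one\{C(t)\in I\}\,\Gamma_1(dt)$ is finite and compactly supported, so its Fourier transform is entire. By (\ref{Pi}), the product of this transform with $|\phi|^2$ is identified. Step 2 with $m=1$ identifies $|\phi|^2$, which is positive near the origin. The transform is thus identified near the origin, and hence everywhere.

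Varying $I$ identifies the image of $\Gamma_1$ under $t\mapsto(t,C(t))$, restricted to $\R^d\times(\R\setminus\{0\})$. Since $C$ is continuous and $\Gamma_1$ has full support, the support of this image in that space is $\{(t,C(t)):C(t)\neq0\}$. This determines $C$. Then $\phi_Y$ determines the law of $\varepsilon$, which proves (i).

\emph{Step 4: the error distribution.}
Let $F'$ be the error law of an observationally equivalent model. By (ii), the sequences $(U_0-U_j)_{j\geq1}$ and $(U'_0-U'_j)_{j\geq1}$ have the same law. By the strong law, the empirical distribution of the first sequence converges almost surely to a translate of the law of $-U$. That of the second converges to a translate of the law of $-U'$. Each of these two families of translates is $\sigma$-compact, hence Borel, in the weak topology. Both carry the law of the limit, so they intersect. Thus $F'$ is a translate of $F$.

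For three sites we adapt the argument of \citet{kotlarski}; see \citet{evdokimov} for other versions that allow zeros. Part (ii) with $m=2$ gives
\[
\phi(\xi_1+\xi_2)\,\overline{\phi(\xi_1)\phi(\xi_2)}=\phi'(\xi_1+\xi_2)\,\overline{\phi'(\xi_1)\phi'(\xi_2)}.
\]
Setting $\xi_2=0$ yields $|\phi|=|\phi'|$. On the dense set $N=\{\phi\neq0\}$ the ratio $\rho=\phi'/\phi$ has modulus one, and
\begin{equation}\label{prop}
\phi'(\xi_1+\xi_2)=\phi(\xi_1+\xi_2)\,\rho(\xi_1)\rho(\xi_2),\qquad\xi_1,\xi_2\in N .
\end{equation}
By (\ref{cauchy}), we may translate $F'$ so that $\rho=1$ on some ball $\mathbb B_\delta\subset N$.

Suppose that $\phi'=\phi$ on $\mathbb B_\ell$, and take $\xi\in\mathbb B_{\ell+\delta}$. The open set $\mathbb B_\ell\cap(\xi-\mathbb B_\delta)$ is nonempty, so it contains some $\xi_1\in N$. With $\xi_2=\xi-\xi_1$, both ratios in (\ref{prop}) equal one, and $\phi'(\xi)=\phi(\xi)$. Induction gives $\phi'=\phi$, which completes (iii).
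\end{proof}

\begin{proof}[Proof of Theorem \ref{tgrid}]
Write $C(h)=\int e^{\mathrm{i}\xi\cdot h}\psi(\xi)\,d\xi$. Let $s_1,\dots,s_m\in\mathbb Z^d$ be distinct and nonzero. The argument of Step 1 above, applied to the fixed sites $0,-s_1,\dots,-s_m$, identifies the joint law of the variables $C(s_j-U_0+U_j)$. In particular it identifies
\[
E\prod_{j=1}^m C(s_j-U_0+U_j)=\int e^{\mathrm{i}\sum_js_j\cdot\xi_j}\,p_m(\xi)\,d\xi,
\]
where
\[
p_m(\xi)=\overline{\phi(\xi_1+\dots+\xi_m)}\,\prod_{j=1}^m\phi(\xi_j)\psi(\xi_j).
\]

Take two observationally equivalent models. For arbitrary $s\in(\mathbb Z^d)^m$, let $e(s)$ be the same integral with $p_m-p_m'$ in place of $p_m$. When the other arguments are fixed, $s_j\mapsto e(s)$ is the Fourier coefficient sequence of an integrable function that vanishes on an open subset of $(-\pi,\pi)^d$. If only finitely many of these coefficients are nonzero, the function is a trigonometric polynomial, so it is zero and all the coefficients vanish.

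We claim that $e(s)=0$ whenever $s_{j+1},\dots,s_m$ are distinct and nonzero. This holds for $j=0$. If it holds for $j-1$, then for such $s_{j+1},\dots,s_m$ we have $e(s)=0$ for all $s_j\notin\{0,s_{j+1},\dots,s_m\}$, and hence for all $s_j$. The case $j=m$ shows that $p_m=p_m'$ almost everywhere.

On a small ball $\mathbb B_\delta$, neither $\phi$, $\phi'$ nor $p_1=|\phi|^2\psi$ vanishes. Divide $p_m=p_m'$ by $\prod_jp_1(\xi_j)=\prod_jp'_1(\xi_j)$ and take conjugates. By continuity, with $\rho=\phi'/\phi$,
\[
\phi'(\xi_1+\dots+\xi_m)=\phi(\xi_1+\dots+\xi_m)\prod_{j=1}^m\rho(\xi_j),\qquad\xi_1,\dots,\xi_m\in\mathbb B_\delta .
\]
The case $m=2$ and (\ref{cauchy}) give $\rho(\xi)=e^{\mathrm{i}c\cdot\xi}$ near the origin. Taking $\xi_j=\xi/m$ with $m$ large gives $\phi'(\xi)=e^{\mathrm{i}c\cdot\xi}\phi(\xi)$ for every $\xi$.

Finally, $p_1=p_1'$ gives $\psi=\psi'$ almost everywhere outside the zero set of $\phi$. If that set is null, $C$ is identified, and the law of $\varepsilon$ follows from $\phi_Y$.
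\end{proof}

\begin{proof}[Proof of Theorem \ref{tC}]
Given the latent field, the data form a Poisson process whose intensity measure integrates $\nu(s)\chi(y)$ to the variable $X_\chi(\nu)$ of (\ref{Xdef}). By (\ref{mecke}),
\begin{equation}\label{Xmom}
E\sumd\prod_{l=1}^k\nu_l(S_{i_l})\,\chi_l(Y_{i_l})=E\prod_{l=1}^kX_{\chi_l}(\nu_l).
\end{equation}
Since $|X_\chi(\nu)|\le\bar\Lambda\|\nu\|_1$, these moments identify the joint law of any finite family of the variables $X_\chi(\nu)$.

(i) Take $\chi$ from Assumption \ref{aS}, and let $f=A_F\nu$ have positive and negative parts $f^+$ and $f^-$. By stationarity and Fubini's theorem, $a\le W\le b$ almost everywhere, almost surely. Hence
\[
b\int f^+-a\int f^--X_\chi(\nu)=\int f^+(b-W)+\int f^-(W-a)\geq0 .
\]
Let $A_\pm=\{t\in\mathbb B_\ell:0<f^\pm(t)\le\ell\}$. On the event in Assumption \ref{aS}, which has positive probability, this difference is at most
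\[
\ell\delta+(b-a)\int_{(A_-\cup A_+)^c}|f| .
\]
The bound is arbitrarily small if we take $\ell$ large and then $\delta$ small. Therefore
\[
\esssup X_\chi(\nu)=b\int f^+-a\int f^- .
\]
Applying this to $-\nu$ as well gives (\ref{supnorm}) when $\int\nu=0$, and in general
\[
\esssup X_\chi(\nu)-\essinf X_\chi(\nu)=(b-a)\,\|A_F\nu\|_1 .
\]
The left side is identified. If $\nu$ is a probability density, then $\|A_F\nu\|_1=1$, so $b-a>0$ is identified. Thus $\|A_F\nu\|_1$ is identified for every $\nu\in L^1$, and Lemma \ref{lkanter} below gives (i).

(ii) Take two observationally equivalent models. Translating an error law does not change the law of the data, so by (i) we may suppose that $F'=F$. Fix any $\chi$ and $t$. Let $\varsigma$ be the finite measure such that $E[W_\chi(0)W_\chi(h)]=\int e^{\mathrm{i}\xi\cdot h}\varsigma(d\xi)$, and define $\varsigma'$ likewise. For complex $\nu\in L^1$, with $\hat\nu(\xi)=\int e^{\mathrm{i}\xi\cdot s}\nu(s)\,ds$,
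\begin{equation}\label{mse}
E|X_\chi(\nu)-W_\chi(t)|^2=\int\big|\hat\nu(\xi)\overline{\phi(\xi)}-e^{\mathrm{i}\xi\cdot t}\big|^2\,\varsigma(d\xi).
\end{equation}

Fourier transforms of $L^1$ functions are dense in $L^2(|\phi|^2(\varsigma+\varsigma'))$, and this space contains $e^{\mathrm{i}\xi\cdot t}/\overline{\phi(\xi)}$. Neither $\varsigma$ nor $\varsigma'$ charges the zero set of $\phi$. There is therefore a single sequence of functions $\nu$ along which (\ref{mse}) tends to zero in both models. Replacing $\nu$ by its real part does not increase (\ref{mse}).

Doing this for each pair $(\chi_l,t_l)$ expresses $(W_{\chi_l}(t_l))_l$ and $(W'_{\chi_l}(t_l))_l$ as $L^2$ limits of vectors with equal laws.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trate}]
The points $(S_i,U_i,\varepsilon_i)$ form a Poisson process with product intensity, independent of $Z$. Write
\[
g(\Delta_1,\Delta_2)=\Delta_1^\alpha\Delta_2^\beta\,\one\{|\Delta_1|\le R,\ |\Delta_2|\le R\},
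\]
and let $\tilde M$ be (\ref{Mhat}) with the true $\mu$ and $\sigma^2$. Constants below do not depend on $n$ or on $R\geq1$.

\emph{Bias.} By (\ref{mecke}) and (\ref{triple}), $E[\tilde M]=2\lambda^3\iint gB$. From $C(h)=O(e^{-\eta|h|/2})$ and the triangle inequality,
\[
|B(\Delta_1,\Delta_2)|\le\mathrm{const}\cdot e^{-\eta(|\Delta_1|+|\Delta_2|)/2}\,E[e^{\eta|U|}]\,\big(E[e^{\eta|U|/2}]\big)^2 .
\]
Truncation at $R$ therefore changes the integral by $O(e^{-\eta R/4})$, which is $o(n^{-1/2})$ in case (i).

\emph{Variance.} Expand $\tilde M^2$ as a sum over pairs of triples, and call the site with the squared outcome the center of its triple.

Suppose first that the two triples share a site. There are then at most five distinct sites, all within $3R$ of the first center, which lies in $D_n$. Each outcome appears with degree at most four, and the noise is independent across sites. The expected absolute product of the outcome factors, given the sites, is thus bounded. By (\ref{mecke}), these pairs contribute $O(R^{4d+2p}/n)$ to $E[\tilde M^2]$.

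Suppose next that the six sites are distinct, and let $P_1$ and $P_2$ be the two products of outcome factors. By (\ref{mecke}), the contribution of these pairs minus $(E[\tilde M])^2$ equals $\lambda^6n^{-2}$ times the integral, over the six reported positions, of $\Cov(P_1,P_2)$ multiplied by the two weights.

Condition on the displacements. The conditional means of $P_1$ and $P_2$ depend on different displacements, so they are independent. By Isserlis' formula for Gaussian moments, the conditional covariance is a fixed finite sum of terms. Each term is a bounded factor times $C(t-t^*)$, where $t$ and $t^*$ are true sites from different triples. Hence
\[
|\Cov(P_1,P_2)|\le\mathrm{const}\cdot\sum_{s,s^*}E|C(s-s^*-U_0+U_1)|,
\]
where $s$ and $s^*$ run over the reported sites of the two triples. Fix the first center and the four separations from the centers. The integral of each summand over the second center is then at most $\int|C|$. The remaining integrations give $O(nR^{4d})$, and the weights are at most $R^{2p}$. Altogether, $\Var(\tilde M)=O(R^{4d+2p}/n)$.

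\emph{Estimated centering.} The same calculation for single sites shows that the averages $n^{-1}\sum_i\one\{S_i\in D_n\}Y_i^e$, for $e=0,1,2$, have variance $O(1/n)$. Thus $\hat\mu-\mu$ and $\hat\sigma^2-\sigma^2$ are $O_p(n^{-1/2})$. The difference $\hat M_{\alpha\beta}-\tilde M$ is a polynomial in these two errors with no constant term. Its coefficients are triple sums whose expected absolute values are $O(R^{2d+p})$, by (\ref{mecke}). In case (i) we conclude that
\[
\hat M_{\alpha\beta}=2\lambda^3\iint\Delta_1^\alpha\Delta_2^\beta B+O_p(R^{2d+p}n^{-1/2}),
\]
and the same holds for all moments of lower order. Since $\iint B=(\int C)^2>0$, the cumulant is a smooth function of these moments near their limits. This proves (i).

In case (ii), $B$ vanishes unless $|\Delta_1|,|\Delta_2|\le r_C+r_F$, so there is no truncation bias. Expanding $\hat\mu$ and $\hat\sigma^2$ writes the estimators as a fixed rational function of $n^{-1}\sum_{x\in D_n\cap\mathbb Z^d}V_x$. The finite vector $V_x$ collects the sums, over centers $S_i\in x+Q$, of $Y_i^e$ and of $Y_i^eY_j^{e_1}Y_l^{e_2}$ times the relevant weights, with $e\le2$ and $e_1,e_2\le1$. This function is smooth at $E[V_0]$, where it equals the true cumulants.

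The field $(V_x)$ is stationary and square integrable. It is also finitely dependent, because $R$, the displacements and the range of $C$ are bounded. Centered sums of such a field over growing cubes, divided by $n^{1/2}$, are asymptotically normal \citep{rosen}. The delta method gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{tcons}]
Fix $j$, and let $G_k(x)$ be the sum inside the integral in (\ref{hhat}). By (\ref{Xmom}) and stationarity, $E[G_k(x)]=E[X_\chi(\nu_j)^k]$.

We have $|G_k(x)|\le\|\nu_j\|_\infty^kN_x^k$, where $N_x$ counts the reported sites in a fixed ball about $x$. This count is stochastically dominated by a Poisson variable with some mean $\theta$, whose $q$th moment is at most $(\theta+q)^q$. Thus $\|G_k(x)\|_4\le(ck)^k$ for a constant $c$.

The inequality of \citet{davydov} bounds a covariance by a universal constant times the product of the two $L^4$ norms and the square root of the mixing coefficient. With Assumption \ref{aM}, it gives an $\eta_1>0$ such that
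\[
\Var\Big(\frac1n\int_{D_n}G_k(x)\,dx\Big)=O\big(n^{-\eta_1}(ck)^{2k}\big)=O(n^{-\eta_1/2}),
\]
where the last step uses $k\le\sqrt{\log n}$. Now $\big||x|^{1/k}-|y|^{1/k}\big|\le|x-y|^{1/k}$ and $(\log n)/k\to\infty$. Hence $\hat h_j-(E[X_\chi(\nu_j)^k])^{1/k}\to0$ in probability. By (\ref{supnorm}), $\hat h_j\to h_j=w\|A_F\nu_j\|_1$ in probability.

Let $\Psi$ be (\ref{crit}) with $h_j$ in place of $\hat h_j$ and with $J=\infty$. Then
\[
\sup|\Psi_n-\Psi|\le2^{-J}+\sum_{j\le J}2^{-j}\min\{1,|\hat h_j-h_j|\}\to0
\]
in probability. The set $[0,\bar\Lambda]\times\mathcal F_r$ is compact under weak convergence. The map $F'\mapsto\|A_{F'}\nu_j\|_1$ is continuous on it by dominated convergence, so $\Psi$ is continuous. It remains to show that $(w,F)$ is its only zero.

If $\Psi(w',F')=0$, then by density $w'\|A_{F'}\nu\|_1=w\|A_F\nu\|_1$ whenever $\int\nu=0$. For arbitrary $\nu\in L^1$, apply this to $\nu-\nu(\cdot-x)$ and let $|x|\to\infty$. Since $\|f-f(\cdot-x)\|_1\to2\|f\|_1$ for $f\in L^1$, the equality extends to all $\nu$. A probability density $\nu$ gives $w'=w>0$. By Lemma \ref{lkanter}, $F'$ is a translate of $F$, and the zero means force $F'=F$.
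\end{proof}

The next lemma is a form of the case $p=1$ of the theorem of \citet{kanter}, which \citet{hardin} extended to groups. We include a proof that covers arbitrary laws on $\R^d$.

\begin{lemma}\label{lkanter}
If $\|A_F\nu\|_1=\|A_{F'}\nu\|_1$ for all real $\nu\in L^1(\R^d)$, then $F'$ is a translate of $F$.
\end{lemma}

\begin{proof}
Let $\gamma$ be the standard normal density. Then $f=A_F\gamma$ and $f'=A_{F'}\gamma$ are positive continuous densities. Draw $V$ from $f$ and put $\mathcal L(s)=f(V+s)/f(V)$. Define $V'$ and $\mathcal L'$ in the same way. For real $c_j$ and any points $s_j$,
\[
E\Big|c_0+\sum_jc_j\mathcal L(s_j)\Big|=\Big\|A_F\Big(c_0\gamma+\sum_jc_j\gamma(\cdot+s_j)\Big)\Big\|_1,
\]
so this quantity is the same for $\mathcal L$ and $\mathcal L'$.

For an integrable variable $X$, the function $c_0\mapsto E|c_0+X|$ determines the law of $X$, since its second derivative is twice the law of $-X$. By the Cram\'er--Wold theorem, $\mathcal L$ and $\mathcal L'$ have the same finite-dimensional distributions. They therefore have the same law as random continuous functions.

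Dividing each by its integral shows that $f(V+\cdot)$ and $f'(V'+\cdot)$ have the same law. The translates of $f$ form a $\sigma$-compact, hence Borel, set of continuous functions, so $f'$ is a translate of $f$. Cancelling the Fourier transform of $\gamma$, which has no zeros, completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{llat}]
Let $\psi$ be the spectral density and $q=q_\chi$. Since $q$ is bounded and continuous, $a=\inf q$ and $b=\sup q$. Let $A=A_-\cup A_+$, which we may assume has positive measure.

The restriction of $Z$ to $A$ is a centered Gaussian element of $L^2(A)$. For nonzero $f\in L^2(A)$, the transform $\hat f$ is real analytic and not identically zero. Hence
\[
\Var\Big(\int_AfZ\Big)=\int|\hat f|^2\psi>0 .
\]
A centered Gaussian measure on a separable Hilbert space with an injective covariance operator charges every nonempty open set \citep[Section 3.6]{bogachev}.

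The functional
\[
z\mapsto\int_{A_-}(q(z(t))-a)\,dt+\int_{A_+}(b-q(z(t)))\,dt
\]
is continuous on $L^2(A)$, because $q$ is bounded and continuous. It is below $\delta$ at a function that takes suitable constant values on $A_-$ and on $A_+$. The event in Assumption \ref{aS} is thus open and nonempty, and it has positive probability.

Finally, let $\chi$ be arbitrary, and let $c_k$ be the coefficients of the bounded function $q_\chi$ in the orthonormal Hermite basis. If $C$ is the covariance of $Z$, the covariance of $W_\chi$ is $\sum_{k\geq1}c_k^2C(h)^k$. It has the spectral density $\sum_{k\geq1}c_k^2\psi^{*k}$. The mean adds only an atom at the origin, where $\phi=1$. The spectral measure therefore gives no mass to the zero set of $\phi$ when that set is null.
\end{proof}

\end{document}
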